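\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bishop-Phelps-Bollob\'{a}s property via projections]{The Bishop-Phelps-Bollob\'{a}s property of direct summands via contractive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04}
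\keywords{Norm-attaining operator, Bishop-Phelps-Bollob\'{a}s property, $L$-summand, $M$-summand, contractive projection.}

\begin{abstract}
We give a short proof of a theorem of Aron, Choi, Kim, Lee and Mart\'{\i}n: the Bishop-Phelps-Bollob\'{a}s property passes, with the same function $\eta$, from a pair of $c_0$-, $\ell_1$- or $\ell_\infty$-sums to each pair of summands. The proof applies one elementary lemma on contractive projections twice, once to the domain and once to the range. We then recover the main results of these authors on universal domain and range spaces. We also show that denseness of norm-attaining operators passes to absolute summands of the domain, which answers a question from their paper.
\end{abstract}

\maketitle

\section{Introduction}

Properties A and B go back to the 1963 paper of J.~Lindenstrauss \cite{Lindens} on operators which attain their norm. Fifty years later, R.~Aron, Y.~S.~Choi, S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n \cite{ACKLM} investigated their quantitative counterparts, modelled on Bollob\'as' refinement \cite{Bollobas} of the Bishop-Phelps theorem. That investigation is built on a theorem about direct sums, and the purpose of this note is to give a simpler proof of it.

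\medskip

We first fix the terminology. Banach spaces are taken over $\K=\R$ or $\C$. The symbols $B_X$, $S_X$ and $X^*$ stand for the closed unit ball, the unit sphere and the dual of $X$. The bounded linear operators from $X$ to $Y$ form the space $L(X,Y)$, and those which attain their norm form the set $NA(X,Y)$. An operator is \emph{contractive} if its norm is at most one. We put
$$
\Pi(X,Y)=\{(x,S)\in X\times L(X,Y)\,:\,\|x\|=\|S\|=\|Sx\|=1\}.
$$

\begin{definition}[\cite{AAGM}]
Let $\eps\in(0,1)$. Call $\delta>0$ \emph{$\eps$-admissible} for $(X,Y)$ if, whenever $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\delta$, some $(x,S)\in\Pi(X,Y)$ satisfies
$$
\|x-x_0\|<\eps\qquad\text{and}\qquad\|S-T\|<\eps.
$$
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (\emph{BPBp}) with the function $\eta$ if $\eta(\eps)$ is $\eps$-admissible for each $\eps\in(0,1)$.
\end{definition}

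Lindenstrauss' \emph{property A} of $X$ asks that $NA(X,Z)$ be dense in $L(X,Z)$ for all Banach spaces $Z$, and his \emph{property B} of $Y$ asks the same of $NA(Z,Y)$ in $L(Z,Y)$. Replacing denseness by the BPBp leads to the following notions.

\begin{definition}[\cite{ACKLM}]
If all pairs $(X,Z)$ have the BPBp, then $X$ is called a \emph{universal BPB domain space}. If all pairs $(Z,Y)$ have it, then $Y$ is called a \emph{universal BPB range space}.
\end{definition}

\begin{notation}
Following \cite{ACKLM}, we write $\eta(X,Y)(\eps)$ for the supremum of the $\eps$-admissible numbers in $(0,1)$, with the value $0$ if there are none. When it is positive, this supremum is itself $\eps$-admissible. Thus the BPBp means that $\eta(X,Y)$ never vanishes.
\end{notation}

The central result \cite[Theorem~2.1]{ACKLM} is the inequality
$$
\eta(X,Y)\leq\eta(X_i,Y_j),
$$
where $X$ and $Y$ are $c_0$-, $\ell_1$- or $\ell_\infty$-sums and $X_i$, $Y_j$ are any of their summands. Its original proof is spread over three propositions \cite[Propositions 2.3, 2.6 and 2.7]{ACKLM}. The first, which goes back to Y.~S.~Choi and S.~K.~Kim \cite{ChoiKim}, treats an $\ell_1$-sum in the domain and a $c_0$- or $\ell_\infty$-sum in the range through the norms of the blocks of an operator. The second treats the other domains by a convexity argument. The third treats an $\ell_1$-sum in the range by a rank-one correction of the operator.

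The closest later work is that of Y.~S.~Choi, S.~Dantas, M.~Jung and M.~Mart\'{\i}n \cite{CDJM} on absolute sums. They handle all ranges with one formula, at the price of replacing $\eps$ by $3\eps$, and they keep two further arguments for the domain. For the pointwise variant of the BPBp, in which the point is not allowed to move, any contractive projection of the domain suffices \cite[Proposition~2.1]{DKKLM}.

Our proof makes no distinction between domain and range. An operator $R$ of norm one attains its norm at a unit vector $z$ when $g(Rz)=1$ for some functional $g$ of norm one. We choose contractive projections onto $X_i$ and $Y_j$ which leave the functionals $gR$ and $g$ unchanged. Projecting the point and the operator then preserves this equation and increases no distance, so all nine combinations of sums are covered at once and nothing is lost in $\eta$. The projection that we use for $\ell_1$-sums is the rank-one correction of \cite[Proposition~2.7]{ACKLM}, regarded as a map of the space itself. Our contribution is to isolate the invariance of a functional as the only thing needed, on both sides and for every type of sum.

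Section~\ref{sec:tools} contains this proof, which uses nothing beyond the Hahn-Banach theorem, together with the existence of universal functions $\eta$ and a complement on absolute summands. Sections \ref{sec:domain} and \ref{sec:range} derive the other two theorems of \cite{ACKLM}, on domain and range spaces respectively, from a single example.

\section{The tool: direct sums and contractive projections}\label{sec:tools}

Here is the precise statement that we are going to prove.

\begin{theorem}[{\cite[Theorem~2.1]{ACKLM}}]\label{th:sums}
Suppose that $X$ is the $c_0$-, $\ell_1$- or $\ell_\infty$-sum of Banach spaces $X_i$ $(i\in I)$ and that $Y$ is the $c_0$-, $\ell_1$- or $\ell_\infty$-sum of Banach spaces $Y_j$ $(j\in J)$. Fix $i\in I$, $j\in J$ and $\eps\in(0,1)$. Then every number which is $\eps$-admissible for $(X,Y)$ is $\eps$-admissible for $(X_i,Y_j)$. Consequently,
$$
\eta(X,Y)\leq\eta(X_i,Y_j),
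$$
and the BPBp passes from $(X,Y)$ to $(X_i,Y_j)$ with the same function.
\end{theorem}

We record its principal application first, with the deduction given in \cite{ACKLM}.

\begin{corollary}[{\cite[Corollary~2.2]{ACKLM}}]
In the following, $Z$ runs over all Banach spaces.
\begin{enumerate}
\item[(a)] For a universal BPB domain space $X$, the pairs $(X,Z)$ have the BPBp with one common function $\eta_X$.
\item[(b)] For a universal BPB range space $Y$, the pairs $(Z,Y)$ have the BPBp with one common function $\eta_Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\eta_X(\eps)=\inf_Z\eta(X,Z)(\eps)$. Given $\eps$, take a sequence $(Z_n)$ along which the infimum is approached and let $W$ be its $c_0$-sum. Theorem~\ref{th:sums} yields $\eta_X(\eps)\geq\eta(X,W)(\eps)>0$, which is (a). For (b), exchange the two variables.
\end{proof}

We turn to the proof of the theorem. A linear projection $P$ on a Banach space $E$ is an \emph{$L$-projection} if $\|h\|=\|Ph\|+\|h-Ph\|$ for all $h\in E$, and an \emph{$M$-projection} if $\|h\|=\max\{\|Ph\|,\|h-Ph\|\}$ for all $h\in E$. The coordinate projections of an $\ell_1$-sum are of the first kind, and those of a $c_0$- or $\ell_\infty$-sum are of the second.

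\begin{lemma}\label{lem:projection}
Let $F$ be the range of an $L$- or $M$-projection $P$ on $E$. Suppose that $e\in S_E$ and $f\in B_{E^*}$ satisfy $f(e)=1$ and $\dist(e,F)<1$. Then there is a contractive projection $A$ of $E$ onto $F$ such that $fA=f$.
\end{lemma}

\begin{proof}
Write $u=Pe$ and $v=e-Pe$. As $\Id-P$ is contractive and vanishes on $F$, we have $\|v\|\leq\dist(e,F)<1$.

If $P$ is an $M$-projection, then $|1+f(h)|\leq\|e+h\|\leq1$ for every $h\in\ker P$ with $\|h\|\leq1-\|v\|$. Hence $f$ vanishes on $\ker P$, and we take $A=P$.

If $P$ is an $L$-projection, then $f(u)+f(v)=1=\|u\|+\|v\|$ forces $f(u)=\|u\|>0$. So
$$
Ah=Ph+f(h-Ph)\,\frac{u}{\|u\|}\qquad(h\in E)
$$
defines a projection onto $F$ with $fA=f$, and $\|Ah\|\leq\|Ph\|+\|h-Ph\|=\|h\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sums}]
Regard $X_i$ and $Y_j$ as subspaces of $X$ and $Y$, and let $P$ be the coordinate projection onto $X_i$. Let $\delta$ be $\eps$-admissible for $(X,Y)$, and let $T\in S_{L(X_i,Y_j)}$ and $x_0\in S_{X_i}$ satisfy $\|Tx_0\|>1-\delta$. Admissibility, applied to $TP\in S_{L(X,Y)}$ and $x_0$, gives $(z,R)\in\Pi(X,Y)$ with
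$$
\|z-x_0\|<\eps\qquad\text{and}\qquad\|R-TP\|<\eps.
$$
As $x_0\in X_i$ and $TPz\in Y_j$, we have $\dist(z,X_i)<1$ and $\dist(Rz,Y_j)<1$.

Choose $g\in S_{Y^*}$ with $g(Rz)=1$. Lemma~\ref{lem:projection}, with $(e,f)=(z,gR)$ and with $(e,f)=(Rz,g)$, provides contractive projections $A$ of $X$ onto $X_i$ and $B$ of $Y$ onto $Y_j$ such that $gRA=gR$ and $gB=g$. Put
$$
x=Az\qquad\text{and}\qquad S=BR|_{X_i}.
$$
Both have norm at most one, and $g(Sx)=g(RAz)=g(Rz)=1$. Therefore $(x,S)\in\Pi(X_i,Y_j)$. Finally,
$$
x-x_0=A(z-x_0)\qquad\text{and}\qquad S-T=B(R-TP)|_{X_i}
$$
both have norm less than $\eps$.
\end{proof}

We close the section with a complement which is not used later. It is asked in \cite[before Proposition~2.9]{ACKLM}, and again in \cite[Section~3]{CDJM}, whether denseness of $NA(X_1\oplus_\infty X_2,Y)$ implies denseness of $NA(X_1,Y)$. Lemma~\ref{lem:projection} does not apply here, since the point of norm attainment may be at distance one from $X_1$. However, the formula used for range spaces in \cite[Theorem~2.1]{CDJM} can be transposed to the domain. This gives a positive answer, which we have not seen in the literature. It also removes the restriction to summands of type $1$ or $\infty$ from \cite[Theorem~3.1]{CDJM}.

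An \emph{absolute sum} $X_1\oplus_aX_2$ is the product space with the norm $|(\|x_1\|,\|x_2\|)|_a$. Here $|\cdot|_a$ is a norm on $\R^2$ which is invariant under changes of sign of the coordinates and equals one at $(1,0)$ and $(0,1)$. By convexity, it is non-decreasing in each variable on $[0,\infty)^2$.

\begin{proposition}
Let $X=X_1\oplus_aX_2$ and let $Y$ be a Banach space.
\begin{enumerate}
\item[(a)] If $NA(X,Y)$ is dense in $L(X,Y)$, then $NA(X_1,Y)$ is dense in $L(X_1,Y)$.
\item[(b)] $\eta(X,Y)(\eps)\leq\eta(X_1,Y)(2\eps)$ for every $\eps\in(0,1/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the coordinate projection onto $X_1$, let $T\in S_{L(X_1,Y)}$ and let $\eps\in(0,1/2)$. Suppose that $(z,R)\in\Pi(X,Y)$ satisfies $\|R-TP\|<\eps$; under the hypothesis of (a), such a pair always exists. Write $z=(u,v)$ and $t=\|u\|$, so that $1\geq t\geq\|TPz\|>1-\eps$. Put $x=u/t$, choose $x^*\in S_{X_1^*}$ with $x^*(x)=1$, and define $V:X_1\longrightarrow X$ by
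$$
Vh=\bigl(th,\,x^*(h)v\bigr).
$$
Then $\|Vh\|\leq\|h\|\,|(t,\|v\|)|_a=\|h\|$ and $Vx=z$, so $(x,RV)\in\Pi(X_1,Y)$. Moreover,
$$
\|RV-T\|=\|(R-TP)V-(1-t)T\|<2\eps.
$$
This proves (a). If $x_0\in S_{X_1}$ and $\|Tx_0\|>1-\eta(X,Y)(\eps)$, then a pair $(z,R)$ as above exists with $\|z-(x_0,0)\|<\eps$. In that case $\|x-x_0\|\leq(1-t)+\|u-x_0\|<2\eps$, which proves (b).
\end{proof}

\section{Consequences for domain spaces}\label{sec:domain}

By a theorem of J.~Bourgain \cite{Bou}, a space with the Radon-Nikod\'ym property keeps property A under every renorming. The quantitative property behaves very differently.

\begin{theorem}[{\cite[Theorem~3.1]{ACKLM}}]\label{th:domain}
A non-zero Banach space is a universal BPB domain space in every equivalent norm if and only if it is one-dimensional.
\end{theorem}

We obtain this theorem and that of the next section from the same estimate. For an integer $k\geq2$, let $Y_k$ be $\K^2$ with the norm $\max\{|f_1|,|f_2|,|f_3|\}$, where
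$$
f_1(a,b)=a,\qquad f_2(a,b)=b,\qquad f_3(a,b)=k(a-b),
$$
and let $\mathcal{Y}$ be the $c_0$-sum of these spaces. In the real case the $Y_k$ are, up to a change of coordinates, the hexagonal planes for which V.~Kadets and M.~Soloviova \cite[Section~3.2]{KadSol} obtained estimates with domain $\ell_1^2$. The test operator below, and the passage to the vectors $q_n$, come from \cite[Lemma~3.2]{ACKLM}.

\begin{lemma}\label{lem:hexagon}
Let $X=X_1\oplus_1X_2$ with $X_1$ and $X_2$ non-zero. Then $\eta(X,Y_k)(\frac1{20})\leq\frac1{2k}$ for all $k\geq2$, and $(X,\mathcal{Y})$ fails the BPBp.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Theorem~\ref{th:sums}. For $n=1,2$, take $e_n\in S_{X_n}$ and $e_n^*\in S_{X_n^*}$ with $e_n^*(e_n)=1$. Using the unit vectors $p_1=(1,1-\frac1k)$ and $p_2=(1-\frac1k,1)$ of $Y_k$, define
$$
T(h_1+h_2)=e_1^*(h_1)p_1+e_2^*(h_2)p_2\qquad(h_n\in X_n).
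$$
Then $\|T\|=1$, and $\|Tx_0\|=1-\frac1{2k}$ at the unit vector $x_0=\frac12(e_1+e_2)$.

If the estimate were false, there would be $(x,S)\in\Pi(X,Y_k)$ with $\|x-x_0\|<\frac1{20}$ and $\|S-T\|<\frac1{20}$. Write $x=x_1+x_2$ with $x_n\in X_n$. Then $\|2x_n-e_n\|<\frac1{10}$, so $x_n\neq0$. Normalizing a vector at most doubles its distance to a unit vector, so the points $q_n=Sx_n/\|x_n\|$ of $B_{Y_k}$ satisfy
$$
\|q_n-p_n\|<\tfrac15+\tfrac1{20}=\tfrac14.
$$
The unit vector $Sx=\|x_1\|q_1+\|x_2\|q_2$ is a proper convex combination of $q_1$ and $q_2$. Hence one of $f_1,f_2,f_3$ takes the same value of modulus one at both points. It is not $f_3$, because $f_3(p_1)=1$ and $f_3(p_2)=-1$. It is not $f_2$, because the identities $(k+1)f_2=kf_1+(f_2-f_3)$ and $(f_2-f_3)(p_1)=-\frac1k$ give
$$
(k+1)|f_2(q_1)|<k+\tfrac1k+\tfrac12\leq k+1.
$$
Exchanging the coordinates gives $|f_1(q_2)|<1$ as well, a contradiction.
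\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:domain}]
An operator on a one-dimensional space attains its norm at every unit vector, which gives one implication. A space of larger dimension is isomorphic to $\K\oplus_1H$, where $H\neq\{0\}$ is a closed hyperplane, and $(\K\oplus_1H,\mathcal{Y})$ fails the BPBp by Lemma~\ref{lem:hexagon}.
\end{proof}

\section{Consequences for range spaces}\label{sec:range}

The space $\mathcal{Y}$ also separates property B from its quantitative version, over either field. We need one classical fact, namely that property $\beta$ implies property B (\cite{Lindens}; see also \cite[Theorem~2.2]{AAGM}). Explicitly, $Y$ has property B if there are $\rho<1$ and pairs $(y_m,f_m)\in S_Y\times S_{Y^*}$ such that $f_m(y_m)=1$, $|f_m(y_n)|\leq\rho$ for $m\neq n$, and $\|y\|=\sup_m|f_m(y)|$ for all $y\in Y$.

\begin{example}\label{ex:B}
{\slshape The space $\mathcal{Y}$ has property B, but $(\ell_1^2,\mathcal{Y})$ fails the BPBp.}
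\end{example}

\begin{proof}
The failure of the BPBp is a case of Lemma~\ref{lem:hexagon}. Each $Y_k$ meets the above criterion with the functionals $f_1,f_2,f_3$ and
$$
\rho=\tfrac{k}{k+1},\qquad y_1=(1,\rho),\qquad y_2=(\rho,1),\qquad y_3=\bigl(\tfrac1{2k},-\tfrac1{2k}\bigr).
$$
Property B is preserved by $c_0$-sums \cite[Proposition~3]{AAP}, for the following reason. Given $T\in S_{L(Z,\mathcal{Y})}$ and $\eps\in(0,1)$, some coordinate $T_k$ has norm greater than $1-\eps$. Replace it by a norm-attaining operator of norm one within $\eps$ of $T_k/\|T_k\|$. The resulting operator into $\mathcal{Y}$ attains its norm and is within $2\eps$ of $T$.
\end{proof}

Example~\ref{ex:B} proves the last of the theorems that we set out to recover.

\begin{theorem}[{\cite[Theorem~4.2]{ACKLM}}]
There is a Banach space with property B which is not a universal BPB range space.
\end{theorem}

\end{document}
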